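# Stability of the Hardy–Littlewood–Sobolev inequality by averaging over rotations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short direct proof of Carlen's stability theorem for the Hardy–Littlewood–Sobolev (HLS) inequality, with an explicit constant. We multiply the given function by a rotated conformal factor, apply the HLS inequality to the product, and average over rotations. The proof uses no Sobolev stability theorem, concentration-compactness, rearrangement or flow, and has no local-to-global step. It does not assume Lieb's sharp inequality, which comes out of the same computation.

## 1. Results and previous work

Let $n\ge1$, $0<\alpha<n/2$, and
$$p=\frac{2n}{n+2\alpha}\in(1,2),\qquad q=\frac p{p-1}=\frac{2n}{n-2\alpha}.$$
Functions are complex-valued. Let $S$ be the best constant in the HLS inequality
$$\|(-\Delta)^{-\alpha/2}g\|_2^2\le S\|g\|_p^2,\qquad g\in L^p(\mathbb R^n),$$
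and let $Y_0$ be the set of functions giving equality. By duality, $S$ is also the best constant in the Sobolev inequality $\|f\|_q^2\le S\|(-\Delta)^{\alpha/2}f\|_2^2$, whose equality set we call $X_0$. The two stability inequalities are
$$S\|g\|_p^2-\|(-\Delta)^{-\alpha/2}g\|_2^2\ \ge\ \kappa^*\inf_{y\in Y_0}\|g-y\|_p^2,\qquad g\in L^p(\mathbb R^n),\tag{1}$$
$$S\|(-\Delta)^{\alpha/2}f\|_2^2-\|f\|_q^2\ \ge\ \kappa_{BE}\inf_{h\in X_0}\|(-\Delta)^{\alpha/2}(f-h)\|_2^2,\qquad f\in\dot H^\alpha(\mathbb R^n).\tag{2}$$

Carlen's theorem [4, Theorem 1.1 of the arXiv version] says that (1) holds with some $\kappa^*=\kappa^*(n,\alpha)>0$, explicitly computable in terms of $\kappa_{BE}$. We prove the following two statements, which together contain it.

**Theorem 1.** *Inequality (1) holds with*
$$\kappa^*=\frac S{128}\left(\frac{\alpha(n-2\alpha)}{(n+1)(n+2\alpha)^2(n+2\alpha+2)}\right)^2 .$$

**Theorem 2.** *If (2) holds with a constant $\kappa_{BE}>0$, then (1) holds with*
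$$\kappa^*=\frac{n-2\alpha}{n+2\alpha}\cdot\frac{S\,\kappa_{BE}}{S+\kappa_{BE}}.$$
*Conversely, (1) with a constant $\kappa^*>0$ implies (2) with $\kappa_{BE}=S\kappa^*/(S+\kappa^*)$.*

### Previous proofs

Lieb [15] determined $S$ and $Y_0$. Frank and Lieb [13] gave a proof without rearrangement, which first establishes that an optimizer exists. The proofs of (1) that I know follow one of two routes.

- **Compactness and duality.** Bianchi and Egnell [3] proved (2) for $\alpha=1$, and Chen, Frank and Weth [9] proved it for all $\alpha$. They combine a spectral analysis near $X_0$ with concentration-compactness away from it. Carlen [4] transferred (2) to (1) by a theory of Legendre transforms and quantitative convexity. In the normalization above, his proof gives $\kappa^*=\frac12(p-1)\min\{(p-1)\kappa_{BE},S\}$.

- **Rearrangement flows.** Following Dolbeault, Esteban, Figalli, Frank and Loss [11], Chen, Lu and Tang proved (1) with an explicit constant [6]. They later obtained the optimal order $\kappa^*/S\gtrsim_\alpha 1/n$ [7, 8]. These proofs combine a local estimate, competing symmetries, a continuous rearrangement flow, and a reduction to nonnegative functions.

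See [10] for a survey up to 2022.

### What is new

The main contribution is the proof of Theorem 1 in Sections 3 and 4. It treats all $g$ at once, whatever their sign or distance from $Y_0$. It uses only the classical, non-sharp HLS inequality and the standard facts in Section 2.

Section 5 is needed only for the relation between the two constants. It derives Theorem 2 from one identity and improves Carlen's formula. Together, the two theorems also give a new proof of (2).

The gain is in simplicity. For large $n$, the constant in Theorem 1 is much smaller than those in [7, 8].

### Borrowed ideas

Conformal centering is due to Hersch [14]. Frank and Lieb [13], following Chang and Yang, test the second variation at a centered optimizer $g$ in the directions $\omega_jg$. Our argument is a finite version of that test, which applies to every centered function.

For $\alpha=1$, improved Sobolev inequalities for centered functions appear in [5], and the sharp one was recently proved by Wei, Yan and Ye [17]. Lemma 3 is a form of the 2-uniform convexity of $L^p$, see [1], and is proved here in full. Completing a square to compare the Sobolev and HLS deficits appears in [12].

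## 2. Standard facts on the sphere

Integrals over $\mathbb S^n\subset\mathbb R^{n+1}$ are taken with respect to the uniform probability measure. Put
$$Q(g)=c\iint\frac{\overline{g(\omega)}\,g(\eta)}{|\omega-\eta|^{n-2\alpha}}\,d\omega\,d\eta,\qquad \Lambda=\sup_{\|g\|_p=1}Q(g),$$
where $c$ is chosen so that $Q(1)=1$.

**(A) Stereographic projection** [16, §§4.3–4.5]. There is a linear isometry of $L^p(\mathbb R^n)$ onto $L^p(\mathbb S^n)$ under which $\|(-\Delta)^{-\alpha/2}g\|_2^2$ becomes a constant multiple of $Q$. The constant is necessarily $S/\Lambda$. By the non-sharp HLS inequality, $Q$ is continuous on $L^p$ and $1\le\Lambda<\infty$.

**(B) Conformal invariance** [16, §§4.4–4.5]. If $\phi$ is a Möbius transformation of $\mathbb S^n$ with Jacobian $J_\phi$, then $g\mapsto J_\phi^{1/p}\,g\circ\phi$ preserves $\|g\|_p$ and $Q(g)$. We use the Möbius transformations
$$\phi_a(\omega)=a+(1-|a|^2)\frac{\omega+a}{|\omega+a|^2},\qquad J_{\phi_a}(\omega)=\left(\frac{1-|a|^2}{|\omega+a|^2}\right)^n,\qquad |a|<1 .$$

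**(C) Centering** [14, 13]. Every $g$ with $\|g\|_p=1$ can be transformed as in (B) into a *centered* function, meaning one with
$$\int|g|^p=1,\qquad\int\omega\,|g(\omega)|^p\,d\omega=0.$$
Indeed, by dominated convergence, $a\mapsto\int\phi_a|g|^p$ extends continuously to the closed unit ball and is the identity on the boundary. By Brouwer's theorem it has a zero $a$. Apply (B) with $\phi=\phi_a^{-1}$.

**(D) The Funk–Hecke formula** [2; 13, §4]. Write $g_l$ for the spherical harmonic component of $g$ of degree $l$, so that $g_0=\int g$. For $g\in L^2$,
$$Q(g)=\sum_{l\ge0}\mu_l\|g_l\|_2^2,\qquad \mu_l=\prod_{j=0}^{l-1}r_j,\qquad r_j=\frac{2j+n-2\alpha}{2j+n+2\alpha}.$$
By continuity, $Q(g)\ge|g_0|^2$ for all $g\in L^p$. The numbers $r_j$ lie in $(0,1)$ and increase with $j$. We set
$$\gamma=r_1-r_0=\frac{8\alpha}{(n+2\alpha)(n+2\alpha+2)}.$$

## 3. Two lemmas

On any measure space, write $\langle f,g\rangle=\operatorname{Re}\int\bar fg$. For $f\in L^q$ let $f^\sharp=\|f\|_q^{2-q}|f|^{q-2}f$, with $0^\sharp=0$. Then $\|f^\sharp\|_p^2=\langle f,f^\sharp\rangle=\|f\|_q^2$.

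**Lemma 3.** *For $f\in L^q$ and $g\in L^p$,*
$$B(f,g):=\|g\|_p^2-2\langle f,g\rangle+\|f\|_q^2\ \ge\ (p-1)\|g-f^\sharp\|_p^2 .$$

*Proof.* Fix $v\in L^q$ and put $u=f+sv$ for real $s$. Since $q>2$, we may differentiate $\int|u|^q$ twice under the integral sign. Concavity of $x^{2/q}$ and Hölder's inequality give
$$\frac{d^2}{ds^2}\|u\|_q^2\le2(q-1)\|u\|_q^{2-q}\int|u|^{q-2}|v|^2\le2(q-1)\|v\|_q^2 .$$
(If $u=0$ for some $s=s_0$, then $\|u\|_q^2=(s-s_0)^2\|v\|_q^2$, and the final bound is trivial.) Hence
$$\|f+v\|_q^2\le\|f\|_q^2+2\langle v,f^\sharp\rangle+(q-1)\|v\|_q^2 .$$
By Hölder's inequality, $\|g\|_p^2\ge2\langle f+v,g\rangle-\|f+v\|_q^2$. Combining the two bounds gives
$$B(f,g)\ge2\langle v,g-f^\sharp\rangle-(q-1)\|v\|_q^2 .$$
The supremum of the right side over $v$ is $\|g-f^\sharp\|_p^2/(q-1)$, and $1/(q-1)=p-1$. ∎

Let $\mathbb E$ denote the Haar average over $R\in O(n+1)$, and write $y^R(\omega)=y(R\omega)$. The next lemma says that $Q$ is supermultiplicative on average, with a gain.

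**Lemma 4.** *For $y\in C(\mathbb S^n)$ and $g\in L^p(\mathbb S^n)$,*
$$\mathbb E\,Q(y^Rg)\ \ge\ Q(y)Q(g)+\gamma\,\|y_1\|_2^2\,\big(Q(g)-|g_0|^2\big).$$

*Proof.* By density, we may assume that $y$ and $g$ are polynomials. Since $Q$ is rotation invariant, rotating $g$ independently of $y$ does not change the average. Thus
$$\mathbb E\,Q(y^Rg)=c\iint\frac{K_y(\omega,\eta)K_g(\omega,\eta)}{|\omega-\eta|^{n-2\alpha}}\,d\omega\,d\eta,\qquad K_u(\omega,\eta):=\mathbb E\big[\overline{u(R\omega)}\,u(R\eta)\big].$$
Harmonics of different degrees form inequivalent irreducible representations of $O(n+1)$. So $K_u=\sum_kK_{u_k}$ by Schur orthogonality, and therefore
$$\mathbb E\,Q(y^Rg)=\sum_{k,l}\mathbb E\,Q(y_k^Rg_l).$$

The product $y_k^Rg_l$ is a polynomial of degree at most $k+l$, so it contains no harmonics of higher degree. Since the $\mu_j$ decrease, (D) gives
$$\mathbb E\,Q(y_k^Rg_l)\ge\mu_{k+l}\,\mathbb E\|y_k^Rg_l\|_2^2=\mu_{k+l}\|y_k\|_2^2\|g_l\|_2^2 .$$
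Since the $r_j$ increase, $\mu_{k+l}\ge\mu_k\mu_l$ for all $k,l$. For $k=1$ and $l\ge1$ we have the better bound
$$\mu_{1+l}=r_l\mu_l\ge r_1\mu_l=\mu_1\mu_l+\gamma\mu_l .$$
Summing over $k$ and $l$ proves the lemma. ∎

## 4. Proof of Theorem 1

Let $g\in L^p(\mathbb S^n)$ be centered, and put $d=\|g-g_0\|_p$. Lemma 3, with $f$ the constant function $g_0$, gives
$$|g_0|^2\le1-(p-1)d^2.\tag{3}$$

Let $0<\tau\le\frac12$, to be chosen below, and put
$$t=\frac\tau n,\qquad w(\omega)=\frac{(1-t^2)^{n/2}}{(1-t\omega_1)^n},\qquad y=w^{1/p}.$$
The function $w$ is the Jacobian of $\phi_{-se_1}$, where $s\in(0,1)$ solves $t=2s/(1+s^2)$. Applying (B) to the constant function $1$ gives
$$\int w=1,\qquad Q(y)=1.$$
We estimate $\mathbb E\,Q(y^Rg)$ from both sides. The lower bound gains a term of order $\tau^2$. Because $g$ is centered, the upper bound loses only a term of order $\tau^4$.

**Lower bound.** The power series of $y$ in $\omega_1$ has positive coefficients, and all moments of $\omega_1$ are nonnegative. Keeping only the linear term and using $\int\omega_1^2=1/(n+1)$, we get
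$$\|y_1\|_2^2\ge(n+1)\Big(\int\omega_1y\Big)^2\ge\frac{(1-t^2)^{n/p}\,\tau^2}{p^2(n+1)}\ge\frac{\tau^2}{8(n+1)}.$$
The last step uses $p<2$ and $(1-t^2)^{n/p}\ge1-nt^2\ge\frac12$.

Put $\nu=\gamma/(8(n+1))<1$. Lemma 4, the bound $Q(g)\ge|g_0|^2$, and then (3) give
$$\mathbb E\,Q(y^Rg)\ \ge\ Q(g)+\nu\tau^2\big(Q(g)-1+(p-1)d^2\big).\tag{4}$$

**Upper bound.** Let $X(R)=\|y^Rg\|_p^p=\int w^R|g|^p$, so that $\mathbb EX=1$. Write
$$w=(1-t^2)^{n/2}(1+\tau\omega_1)+\rho .$$
Convexity of $x\mapsto(1-x)^{-n}$ shows that $\rho\ge0$. Its power series and Bernoulli's inequality show that
$$\rho\le(1-t)^{-n}-1-\tau\le\frac1{1-\tau}-1-\tau\le2\tau^2 .$$
Since $g$ is centered, $|g|^p-1$ is orthogonal to all affine functions. Hence
$$X-1=\int w^R\,(|g|^p-1)=\int\rho^R\,(|g|^p-1).$$
The positive and negative parts of $|g|^p-1$ have the same integral. As $|g_0|\le1$, that integral satisfies
$$\int(|g|^p-1)_+\le p\int|g|^{p-1}(|g|-1)_+\le p\int|g|^{p-1}|g-g_0|\le2d .$$
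Thus $|X-1|\le4\tau^2d$, and so $\mathbb EX^2=1+\mathbb E(X-1)^2\le1+16\tau^4d^2$. By the definition of $\Lambda$ and Jensen's inequality,
$$\mathbb E\,Q(y^Rg)\le\Lambda\,\mathbb EX^{2/p}\le\Lambda\,(\mathbb EX^2)^{1/p}\le\Lambda\,(1+16\tau^4d^2).\tag{5}$$

**Conclusion.** Choose $\tau^2=\nu(p-1)/(32\Lambda)$, which is less than $\frac14$ and does not depend on $g$. Then (4) and (5) give, for every centered $g$,
$$(1+\nu\tau^2)\big(Q(g)-1\big)+\frac{\nu^2(p-1)^2}{64\Lambda}\,d^2\ \le\ \Lambda-1.\tag{6}$$

First drop the term with $d^2$ and take the supremum over centered $g$. By (B) and (C), this gives $(1+\nu\tau^2)(\Lambda-1)\le\Lambda-1$. Hence $\Lambda=1$. This is Lieb's sharp inequality, and it shows that constants are optimizers.

Now put $\Lambda=1$ in (6), and let $Y_0$ also denote the set of optimizers on the sphere. Since $1+\nu\tau^2\le2$ and $g_0\in Y_0$,
$$\|g\|_p^2-Q(g)\ \ge\ \frac{\nu^2(p-1)^2}{128}\,\inf_{z\in Y_0}\|g-z\|_p^2 .$$
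Both sides are homogeneous of degree two and invariant under the maps in (B). By (C), the inequality therefore holds for every $g\in L^p(\mathbb S^n)$. By (A), it is (1) with $\kappa^*=S\nu^2(p-1)^2/128$. Finally,
$$\nu(p-1)=\frac{\alpha(n-2\alpha)}{(n+1)(n+2\alpha)^2(n+2\alpha+2)}.\qquad∎$$

**Remark.** By (6), a centered optimizer is constant. So the optimizers on the sphere are exactly the multiples of the functions $J_\phi^{1/p}$. On $\mathbb R^n$ these are the functions $z\,(b^2+|x-x_0|^2)^{-(n+2\alpha)/2}$ with $z\in\mathbb C$, $b>0$ and $x_0\in\mathbb R^n$. This recovers Lieb's description of $Y_0$.

## 5. Proof of Theorem 2

Let $H$ be $\dot H^\alpha(\mathbb R^n)$ with the norm $\|f\|_H^2=S\|(-\Delta)^{\alpha/2}f\|_2^2$. For $g\in L^p$ put $Tg=S^{-1}(-\Delta)^{-\alpha}g\in H$. Then $\operatorname{Re}(f,Tg)_H=\langle f,g\rangle$ for all $f\in H$. Define the nonnegative deficits
$$\delta(f)=\|f\|_H^2-\|f\|_q^2,\qquad D(g)=\|g\|_p^2-\|Tg\|_H^2 .$$
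With $k^*=\kappa^*/S$ and $k=\kappa_{BE}/S$, inequalities (1) and (2) read
$$D(g)\ge k^*\operatorname{dist}_p(g,Y_0)^2,\qquad\delta(f)\ge k\operatorname{dist}_H(f,X_0)^2 .$$

Expanding the square gives, for all $f\in H$ and $g\in L^p$,
$$D(g)+\|f-Tg\|_H^2=\delta(f)+B(f,g).\tag{7}$$
Taking first $f=Tg$ and then $g=f^\sharp$, we obtain
$$\delta(Tg)\le D(g),\qquad D(f^\sharp)+\|f-Tf^\sharp\|_H^2=\delta(f).\tag{8}$$
In particular, $TY_0\subset X_0$, and $f^\sharp\in Y_0$ whenever $f\in X_0$.

Assume (2). For every $f\in X_0$, Lemma 3 and (7) give
$$(p-1)\operatorname{dist}_p(g,Y_0)^2\le B(f,g)=D(g)+\|f-Tg\|_H^2 .$$
Take the infimum over $f\in X_0$, and use (2) and (8):
$$(p-1)\operatorname{dist}_p(g,Y_0)^2\le D(g)+\frac{\delta(Tg)}k\le\Big(1+\frac1k\Big)D(g).$$
This is the first assertion.

Assume (1). The map $T:L^p\to H$ is a contraction and $TY_0\subset X_0$. By (1), Cauchy–Schwarz and (8),
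$$\operatorname{dist}_H(f,X_0)\le\|f-Tf^\sharp\|_H+\sqrt{D(f^\sharp)/k^*}\le\sqrt{(1+1/k^*)\,\delta(f)} .$$
This is the second assertion. ∎
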